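\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

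\title{Interpolation of R\'enyi entanglement entropies\\ via a dimension count and a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bug\'ar and Vrana used operator geometric means to combine the R\'enyi entanglement entropies of arbitrary bipartitions into subadditive and submultiplicative entanglement monotones. They also proved that the regularization of any normalized monotone of this kind is a maximum of points of the asymptotic spectrum.

We give short proofs of both results. The operator inequalities behind the first all follow from one comparison between the dimensions of irreducible representations of a finite group and of a subgroup. The second follows from a telescoping sum in a compact convex set. We also show that the five axioms in the general construction of Bug\'ar and Vrana do not imply monotonicity, and we supply a sixth axiom which does and which holds for the interpolating monotones.
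\end{abstract}

\section{Introduction}

Strassen's theory of asymptotic spectra \cite{Str88} compares large powers of tensors by means of monotone functionals that are additive and multiplicative. Jensen and Vrana \cite{JV} applied it to pure states $\psi\in\cH_1\otimes\dots\otimes\cH_k$ under local operations and classical communication (LOCC). The basic functionals in this setting are $\psi\mapsto\Tr\rho_J^\alpha$, where $\alpha\in[0,1]$ and $\rho_J$ is the marginal of $\psi$ on one side of a bipartition $b=\{J,[k]\setminus J\}$.

It is difficult to interpolate between these functionals, because the projections associated with two crossing bipartitions do not commute. Bug\'ar and Vrana \cite{BV} overcame this with operator geometric means. Their main result has two parts: the construction of subadditive and submultiplicative interpolating monotones, and an abstract theorem that extracts additive and multiplicative monotones from them. We simplify the proofs of both parts. All references to \cite{BV} are to the arXiv version.

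\subsection{Overview of results}

Throughout, $\alpha\in(0,1)$ and $\beta=\frac{1-\alpha}{\alpha}$.
\begin{itemize}
\item We prove that the regularization of a normalized upper functional is the maximum of the spectral points below it, with the prescribed lower bounds and prescribed values allowed in \cite[Theorem 3.23 and Corollary 3.24]{BV} (Theorem~\ref{thm:max}). The proof has one lemma. It uses neither Strassen's theorem nor any property of the regularization beyond its definition.

\item We prove the interpolation theorem \cite[Example 4.10]{BV}: for the bipartite observables $A^{b}_{\cH,n}$ of that paper, any bipartitions $b_1,\dots,b_l$ and any geometric mean $\G$,
\begin{equation}\label{eq:FG}
F^{\alpha,\G}(\psi)=\lim_{n\to\infty}\Big\langle\psi^{\otimes n},\G\big((A^{b_1}_{\cH,n})^\beta,\dots,(A^{b_l}_{\cH,n})^\beta\big)\psi^{\otimes n}\Big\rangle^{\alpha/n}
\end{equation}
is an upper functional of order $\alpha$ (Theorem~\ref{thm:interpolation}). We also recover its bounds in terms of R\'enyi entropies and the resulting spectral points (Proposition~\ref{prop:bounds} and Corollary~\ref{cor:flat}).

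\item The interpolation theorem is derived in \cite{BV} from a statement about all families of observables obeying five axioms \cite[Theorem 4.5]{BV}. That statement needs a correction: the axioms do not imply monotonicity (Example~\ref{ex:counter}), and they do not fix the value on product states. We prove its other assertions from the five axioms, and these two from a sixth axiom and a normalization (Theorem~\ref{thm:upper}). The interpolation theorem itself needs no extra hypothesis.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and states the standard facts that we use. Section~\ref{sec:abstract} proves the abstract theorem. Section~\ref{sec:upper}, which is independent of it, contains the construction, and Section~\ref{sec:bounds} the bounds.

\subsection{Relation to previous work}

\paragraph{Spectral points below an upper functional.}
Both proofs in \cite{BV} rest on a theory of regularization over subsemirings. One derives a second formula for the regularization by the method of types, shows that it is a regular upper functional with the same lower bounds, and regularizes repeatedly over growing subsemirings. None of these steps occurs below. Alman, Li and Pratt \cite[Proposition 3.6]{ALP} prove by another method a version for additive functionals, without the lower bounds.

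We regard a spectral point as a common eigenvector of commuting positive operators, in the tradition of Krein and Rutman \cite{KR}. A closely related idea appears in \cite[Appendix A]{OAI}, where a case of Strassen's theorem is obtained from the Schauder--Tychonoff theorem. Our convex set consists of functions that are only subadditive, so an element of it can be written down without a separation argument. In place of a fixed point theorem we use a weighted form of the averaging familiar from the Markov--Kakutani theorem. That multiplicativity implies additivity was observed in \cite[Remark 3.18]{BV}; we check it with the usual binomial estimate.

\paragraph{Interpolating functionals.}
Schur--Weyl projections weighted by entropy were used by Christandl, Vrana and Zuiddam \cite{CVZ} for tensor restriction, and by Vrana \cite{V} for LOCC. Newer approaches to the restriction monotones cover singleton bipartitions \cite{SDW} and noncrossing ones \cite{VZ}. For crossing bipartitions we keep the framework of \cite{BV}. In particular, the first five axioms, the use of geometric means, and the use of \eqref{eq:meanbounds} to obtain bounds are theirs.

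The difference lies in the observables. The proof in \cite{BV} uses three entropy inequalities for Kronecker and Littlewood--Richardson coefficients, the large deviation bounds for spectrum estimation, and a variational formula for the R\'enyi entropy. We weight each projection by the dimension of the irreducible representation instead, which gives the same functional and makes all of these inputs unnecessary. Dimension counts are also what underlies the entropy inequalities \cite{CM,CVZ}. The observation here is that they can be used directly.

\section{Preliminaries}\label{sec:prelim}

\subsection{R\'enyi entropies}

Hilbert spaces are finite-dimensional and logarithms are to base $2$. We write $H$ for the Shannon entropy and $h_2(q)=H(q,1-q)$, and recall that $\binom nm\le2^{nh_2(m/n)}$. The R\'enyi entropies of a density operator are $H_p(\rho)=\frac1{1-p}\log\Tr\rho^p$ and $H_\infty(\rho)=-\log\|\rho\|$. For a first argument of rank one, the sandwiched R\'enyi divergence is $\tilde D_\alpha(\proj v\,\|\,A)=-\frac1\beta\log\ip{v}{A^\beta v}$.

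\subsection{Preordered semirings}

Let $S$ be a commutative semiring with a preorder $\ple$ compatible with both operations. It is a \emph{Strassen preorder} if it induces the usual order on $\N\subseteq S$ and each $x\ne0$ satisfies $x\ple r$ and $1\ple rx$ for some $r\in\N$. In particular $0\ple x$ for all $x$. A monotone map $S\to\Rp$ that fixes $0$ and $1$ is an \emph{upper functional} if it is subadditive and submultiplicative, a \emph{lower functional} if it is superadditive and supermultiplicative, and a \emph{spectral point} if it is both.

For $k$-partite spaces $\cH=\bigotimes_j\cH_j$ and $\cK=\bigotimes_j\cK_j$, we write $\cH\otimes\cK$ and $\cH\oplus\cK$ for the $k$-partite spaces with factors $\cH_j\otimes\cK_j$ and $\cH_j\oplus\cK_j$. A \emph{local} isometry is a tensor product of $k$ isometries. Vectors modulo local isometries form a semiring under $\oplus$ and $\otimes$, in which $r\in\N$ is the unit tensor $\langle r\rangle=\sum_{i=1}^re_i^{\otimes k}$. Write $\varphi\ple\psi$ if a trace-nonincreasing LOCC protocol maps $\proj\psi$ to $\proj\varphi$. This is a Strassen preorder \cite{JV}.

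\subsection{Tensor powers and symmetric powers}

By Schur--Weyl duality, $(\C^d)^{\otimes n}\simeq\bigoplus_\lambda\mathbb S_\lambda(\C^d)\otimes[\lambda]$, where $\lambda$ runs over the partitions of $n$ with at most $d$ parts. The group $S_n$ acts irreducibly on $[\lambda]$, and an operator $\rho^{\otimes n}$ has the form $\bigoplus_\lambda\rho_\lambda\otimes I$. For each $d$ there is a polynomial $q$ such that \cite[Chapter 6]{Har}
\begin{equation}\label{eq:dims}
\sum_\lambda\dim\mathbb S_\lambda(\C^d)\le q(n),\qquad \dim[\lambda]\le2^{nH(\lambda/n)}\le q(n)\dim[\lambda].
\end{equation}

The compression of an operator $X$ to an isometrically embedded space $V$ is denoted by $X|_V$. Besides the inclusions $\Sym^{m+n}\cH\subseteq\Sym^m\cH\otimes\Sym^n\cH$ and $\Sym^n\cH\otimes\Sym^n\cK\subseteq\Sym^n(\cH\otimes\cK)$, we need one more embedding. Call subspaces $\cH'=\bigotimes_i\cH_i'$ and $\cH''=\bigotimes_i\cH_i''$ of $\cH$ \emph{separated at $j$} if $\cH_j'\perp\cH_j''$. In this case we use the isometry
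\[
W:\Sym^m\cH'\otimes\Sym^n\cH''\to\Sym^{m+n}\cH,\qquad Wv=\binom{m+n}{m}^{-1/2}\sum_\tau\tau v,
\]
where $\tau$ runs over representatives of $S_{m+n}/(S_m\times S_n)$. Different $\tau$ put $\cH_j'$ in different sets of positions. Hence, if $X$ acts trivially on all copies of $\cH_j$, then
\begin{equation}\label{eq:average}
\ip{Wv}{XWv}=\binom{m+n}{m}^{-1}\sum_\tau\ip{\tau v}{X\tau v}.
\end{equation}

\subsection{Operator geometric means}

A \emph{geometric mean} with weights $\theta_1,\dots,\theta_l\ge0$, $\sum_i\theta_i=1$, assigns a positive semidefinite operator $\G(X_i)=\G(X_1,\dots,X_l)$ to any $l$ such operators on a common space. We require that $\G$ is unitarily equivariant and monotone in each argument, and that
\begin{gather*}
\G(X_i\otimes Y_i)=\G(X_i)\otimes\G(Y_i),\qquad\G(X_i\oplus Y_i)=\G(X_i)\oplus\G(Y_i),\\
\G(t_i)=\textstyle\prod_it_i^{\theta_i}\quad\text{for numbers }t_i>0.
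\end{gather*}
This covers the means of \cite[Definition 2.1 and Remark 2.2]{BV}, for example the iterated weighted geometric means of Kubo and Ando \cite{KA}. On commuting positive definite arguments, $\G(X_i)=\prod_iX_i^{\theta_i}$. The following facts are known.

\begin{lemma}\label{lem:mean}
We have $\G(X_i)|_V\le\G(X_i|_V)$, with equality if $V$ is invariant under every $X_i$. For positive definite $X_i$ and a unit vector $v$,
\begin{equation}\label{eq:meanbounds}
\prod_i\ip{v}{X_i^{-1}v}^{-\theta_i}\le\ip{v}{\G(X_i)v}\le\prod_i\ip{v}{X_iv}^{\theta_i}.
\end{equation}
\end{lemma}
\begin{proof}
Apply $\G$ to $X_i\le(1+\epsilon)X_i|_V\oplus(1+\epsilon^{-1})X_i|_{V^\perp}$, compress to $V$, and let $\epsilon\to0$. The case of equality is the rule for direct sums. The upper bound in \eqref{eq:meanbounds} is the case $V=\C v$. For the lower bound, apply $\G$ to the Cauchy--Schwarz inequalities $X_i\ge\ip{v}{X_i^{-1}v}^{-1}\proj v$.
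\end{proof}

\section{Abstract upper functionals}\label{sec:abstract}

Fix a semiring $S$ with a Strassen preorder, a subsemiring $S_0$, and an upper functional $g$ whose restriction to $S_0$ is a spectral point. The main case is $S_0=\N$, where the condition says that $g(n)=n$. Fix also a possibly empty set $\cF$ of lower functionals such that $f(x)g(y)\le g(xy)$ for all $f\in\cF$ and $x,y\in S$. The \emph{regularization} of $g$ is
\[
\tilde g(x)=\inf_{p\in S_0[T],\ \deg p\ge1}p_g^{-1}\big(g(p(x))\big),
\]
where $p_g$ is obtained by applying $g$ to the coefficients of $p$.

Let $K$ be the set of monotone subadditive functions $u:S\to\Rp$ with $u(1)=1$ and
\begin{equation}\label{eq:K}
u(tx)=g(t)u(x),\qquad f(x)u(y)\le u(xy),\qquad u(xy)\le g(x)u(y)
\end{equation}
for all $t\in S_0$, $f\in\cF$ and $x,y\in S$. These conditions are linear in $u$, so $K$ is a closed convex subset of the compact space $\prod_x[0,g(x)]$. If $a\ne0$, then $1\ple ra$ for some $r$, so $g(a)$ and $u(a)$ are positive. The function $u_a(x)=u(ax)/u(a)$ again lies in $K$.

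Call $L\subseteq K$ \emph{stable} if it is closed, convex, and preserved by all the maps $u\mapsto u_a$. If $L$ is stable, $a\in S$ and $s\ge0$, then by commutativity the following sets are stable too:
\[
L^+_{a,s}=\{u\in L\mid\forall x:u(ax)\ge su(x)\},\qquad L^-_{a,s}=\{u\in L\mid\forall x:u(ax)\le su(x)\}.
\]

\begin{lemma}\label{lem:telescope}
Let $L$ be stable, $u\in L$, $a\in S$ and $s>0$. If $\sum_{n\ge0}s^{-n}u(a^n)$ diverges, then $L^+_{a,s}\ne\emptyset$. If it converges, then $L^-_{a,s}\ne\emptyset$.
\end{lemma}
\begin{proof}
Put $Z_N=\sum_{n<N}s^{-n}u(a^n)\ge1$ and $v_N(x)=Z_N^{-1}\sum_{n<N}s^{-n}u(a^nx)$. As a convex combination of the $u_{a^n}$ with $a^n\neq0$, the function $v_N$ lies in $L$. Telescoping gives
\[
s^{-1}v_N(ax)-v_N(x)=\frac{s^{-N}u(a^Nx)-u(x)}{Z_N}.
\]
If the series diverges, the right hand side is at least $-u(x)/Z_N\to0$. If it converges, the right hand side is at most $g(x)s^{-N}u(a^N)\to0$. So any cluster point of $(v_N)$ lies in the required set.
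\end{proof}

\begin{theorem}\label{thm:max}
Let $\Delta$ be the set of spectral points $h\le g$ that agree with $g$ on $S_0$ and satisfy $f\le h$ for all $f\in\cF$. Then $\Delta\ne\emptyset$, and $\tilde g(z)=\max_{h\in\Delta}h(z)$ for every $z\in S$.
\end{theorem}
\begin{proof}
If $h\in\Delta$, then $p_g(h(z))=h(p(z))\le g(p(z))$ for every $p$, so $h(z)\le\tilde g(z)$. It remains to find $h\in\Delta$ with $h(z)\ge\tilde g(z)$.

Direct the set $S_0\setminus\{0\}$ by divisibility. Along it the functions $x\mapsto g(tx)/g(t)$ decrease, by submultiplicativity, to a limit $u$. They satisfy all the conditions defining $K$ except possibly the equality in \eqref{eq:K}, and that one holds in the limit. Thus $u\in K$. The polynomials $p=tT^n$ show that $u(z^n)\ge\tilde g(z)^n$. Hence $K^+_{z,\tilde g(z)}$ is nonempty, by Lemma~\ref{lem:telescope} if $\tilde g(z)>0$ and trivially otherwise.

By compactness and Zorn's lemma, $K^+_{z,\tilde g(z)}$ contains a minimal nonempty stable set $L$. Take any $h\in L$. Then $h(z)\ge\tilde g(z)$, and by \eqref{eq:K} the function $h$ obeys the required bounds and agrees with $g$ on $S_0$.

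For every $a\in S$ and $s>0$, Lemma~\ref{lem:telescope} and minimality give $L=L^+_{a,s}$ or $L=L^-_{a,s}$. Setting $x=1$ shows that the former holds when $s<h(a)$ and the latter when $s>h(a)$. Letting $s\to h(a)$, we get $h(ax)=h(a)h(x)$ for all $x$. Finally, by monotonicity,
\begin{equation}\label{eq:binomial}
h(x+y)^n=h\big((x+y)^n\big)\ge\max_m\binom nmh(x)^mh(y)^{n-m}\ge\frac{(h(x)+h(y))^n}{n+1}.
\end{equation}
Taking $n$th roots and letting $n\to\infty$ shows that the subadditive function $h$ is additive. Hence $h\in\Delta$.
\end{proof}

\section{Upper functionals from observables}\label{sec:upper}

We now turn to the semiring of $k$-partite vectors.

\begin{definition}
A nonnegative functional $F$, invariant under local isometries, is an \emph{upper functional of order $\alpha$} if $F(\langle1\rangle)=1$ and
\begin{enumerate}[label=(U\arabic*)]
\item $F(\sqrt p\,\psi)=p^\alpha F(\psi)$ for $p\ge0$;
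\item $F(\psi\otimes\varphi)\le F(\psi)F(\varphi)$;
\item $F(\psi\oplus\varphi)\le F(\psi)+F(\varphi)$;
\item $F(\psi)^{1/\alpha}\ge F(\Pi\psi)^{1/\alpha}+F((I-\Pi)\psi)^{1/\alpha}$ for every orthogonal projection $\Pi$ acting on one factor $\cH_j$.
\end{enumerate}
\end{definition}

Such an $F$ is monotone, as in \cite{JV}. Indeed, a local instrument is a local isometry followed by a projective measurement, so repeated use of (U4) gives $F(\psi)^{1/\alpha}\ge\sum_iF(\varphi_i)^{1/\alpha}$ for the branches $\varphi_i$ of any protocol. If the output is $\proj\varphi$, then $\varphi_i=c_i\varphi$ with $\sum_i|c_i|^2=1$, and the sum equals $F(\varphi)^{1/\alpha}$.

Consider a family of positive operators $A_{\cH,n}$ on $\Sym^n\cH$, one for each $k$-partite space $\cH$ and each $n\in\N$. We state the axioms in terms of $B_{\cH,n}=A_{\cH,n}^\beta$. Those of \cite{BV} are:
\begin{enumerate}[label=(O\arabic*)]
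\item $(U^{\otimes n})^*B_{\cK,n}U^{\otimes n}=B_{\cH,n}$ for every local isometry $U:\cH\to\cK$;
\item $I\le B_{\cH,n}\le c_\cH^{\beta n}I$ for some constants $c_\cH$;
\item $(B_{\cH,m}\otimes B_{\cH,n})|_{\Sym^{m+n}\cH}\le B_{\cH,m+n}$;
\item $B_{\cH\otimes\cK,n}|_{\Sym^n\cH\otimes\Sym^n\cK}\le B_{\cH,n}\otimes B_{\cK,n}$;
\item $B_{\cH\oplus\cK,m+n}|_{\Sym^m\cH\otimes\Sym^n\cK}\le2^{\beta(m+n)h_2(\frac m{m+n})}B_{\cH,m}\otimes B_{\cK,n}$.
\end{enumerate}
The additional axiom concerns $\cH'=\Pi\cH$ and $\cH''=(I-\Pi)\cH$, with $\Pi$ as in (U4):
\begin{enumerate}[label=(O\arabic*),start=6]
\item $B_{\cH,m+n}|_{\Sym^m\cH'\otimes\Sym^n\cH''}\ge B_{\cH',m}\otimes B_{\cH'',n}$.
\end{enumerate}
We call the family \emph{normalized} if $B_{\cH,n}=1$ when $\dim\cH=1$. The example $B_{\cH,n}=2^nI$ shows that this does not follow from the axioms.

By (O1), $B_{\cH,n}$ commutes with the $n$th tensor power of every local unitary. The range of $U^{\otimes n}$ in (O1) and the subspace in (O6) are eigenspaces of such powers: take local factors that multiply a suitable subspace by $e^{\mathrm i}$ and fix its complement. So both subspaces are invariant under the observables. In particular, (O1) holds for $B$ if and only if it holds for $A$.

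\begin{theorem}\label{thm:upper}
Let $B$ satisfy \textup{(O1)--(O5)} and put $a_n(\psi)=\ip{\psi^{\otimes n}}{B_{\cH,n}\psi^{\otimes n}}$. Then the limit $R(\psi)=\lim_na_n(\psi)^{1/n}$ exists, and $F=R^\alpha$ satisfies \textup{(U1)--(U3)} and
\[
\|\psi\|^{2\alpha}\le F(\psi)\le c_\cH^{1-\alpha}\|\psi\|^{2\alpha}.
\]
If $B$ also satisfies \textup{(O6)}, then $F$ satisfies \textup{(U4)}. If moreover $B$ is normalized, then $F$ is an upper functional of order $\alpha$.
\end{theorem}

In the notation of \cite{BV}, $F=2^{(1-\alpha)E}$ with $E(\psi)=-\lim_n\frac1n\tilde D_\alpha(\proj\psi^{\otimes n}\,\|\,A_{\cH,n})$.

\begin{proof}
By (O3) we have $a_{m+n}\ge a_ma_n$. By Fekete's lemma and (O2), the limit exists, $a_n\le R^n$, and the stated bounds hold. Invariance under local isometries follows from (O1), and (U2) from (O4). Property (U1) is clear, as is $F(\langle1\rangle)=1$ for a normalized family.

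Both (U3) and (U4) come from one identity. We may assume that the vectors involved are nonzero. Let $\psi'$ and $\psi''$ lie in subspaces $\cH',\cH''\subseteq\cH$ separated at $j$, and put $w_m=W(\psi'^{\otimes m}\otimes\psi''^{\otimes(n-m)})$. Then $(\psi'+\psi'')^{\otimes n}=\sum_m\binom nm^{1/2}w_m$. The local unitary that multiplies $\cH_j'$ by $e^{\mathrm i}$ and fixes its complement acts on $w_m$ by $e^{\mathrm im}$. These eigenvalues are distinct, so
\begin{equation}\label{eq:split}
a_n(\psi'+\psi'')=\sum_{m=0}^n\binom nm\ip{w_m}{B_{\cH,n}w_m}.
\end{equation}

For a direct sum, insert (O5) in \eqref{eq:split} and use $a_m\le R^m$ and $1+\beta=1/\alpha$:
\[
a_n(\psi\oplus\varphi)\le\sum_{m=0}^n\Big(2^{nh_2(m/n)}F(\psi)^mF(\varphi)^{n-m}\Big)^{1/\alpha}\le(n+1)\big(F(\psi)+F(\varphi)\big)^{n/\alpha}.
\]
The last step is the weighted AM--GM inequality $2^{h_2(q)}x^qy^{1-q}\le x+y$. This proves (U3).

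For $\psi'=\Pi\psi$ and $\psi''=(I-\Pi)\psi$, take $0<x<R(\psi')$ and $0<y<R(\psi'')$. There is a $c>0$ with $a_m(\psi')\ge cx^m$ and $a_m(\psi'')\ge cy^m$ for all $m$. Inserting (O6) in \eqref{eq:split} gives
\[
a_n(\psi)\ge\sum_{m=0}^n\binom nma_m(\psi')a_{n-m}(\psi'')\ge c^2(x+y)^n.
\]
Thus $R(\psi)\ge x+y$, which proves (U4).
\end{proof}

We now construct families that satisfy the axioms. Given a unitary representation of a finite group $G$, let $D_G$ be the operator that multiplies each irreducible subrepresentation by its dimension. It is the action of a fixed central element of the group algebra, so it commutes with $G$ and with all intertwiners. On an outer tensor product of representations, $D_{G_1\times G_2}=D_{G_1}\otimes D_{G_2}$.

\begin{lemma}\label{lem:dimension}
If $G'$ is a subgroup of $G$, then $D_{G'}^\beta\le D_G^\beta\le[G:G']^\beta D_{G'}^\beta$.
\end{lemma}
\begin{proof}
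We may assume that the representation $V$ of $G$ is irreducible, so that $D_G$ is the scalar $\dim V$. If $V'\subseteq V$ is irreducible under $G'$, then its translates by $[G:G']$ coset representatives span $V$. Hence $\dim V'\le\dim V\le[G:G']\dim V'$.
\end{proof}

For $J\subseteq[k]$, let $S_n$ act on $\cH^{\otimes n}$ by permuting only the copies of $\cH_J=\bigotimes_{j\in J}\cH_j$. Write $P^J_\lambda$ for the isotypic projections of this action and $D_{J,n}=\sum_\lambda\dim[\lambda]\,P^J_\lambda$ for its operator $D_{S_n}$. These operators commute with the permutations of the copies of $\cH$, so they preserve $\Sym^n\cH$. On a symmetric vector, $\sigma$ acting on $J$ has the same effect as $\sigma^{-1}$ acting on $[k]\setminus J$. Since $\sigma$ and $\sigma^{-1}$ are conjugate, $P^J_\lambda$ and $P^{[k]\setminus J}_\lambda$ agree on $\Sym^n\cH$. Therefore
\[
B^b_{\cH,n}=D_{J,n}^\beta\big|_{\Sym^n\cH}
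\]
depends only on the bipartition $b=\{J,[k]\setminus J\}$.

\begin{proposition}\label{prop:dimension}
The family $B^b$ is normalized and satisfies \textup{(O1)--(O6)}.
\end{proposition}
\begin{proof}
Axiom (O1) holds because $U^{\otimes n}$ is an intertwiner. Axiom (O2) holds with $c_\cH=\dim\cH$, which also gives the normalization. Lemma~\ref{lem:dimension} for the diagonal subgroup $S_n\subseteq S_n\times S_n$ gives (O4). For $S_m\times S_n\subseteq S_{m+n}$ it gives
\begin{equation}\label{eq:young}
D_{J,m}^\beta\otimes D_{J,n}^\beta\le D_{J,m+n}^\beta\le\binom{m+n}m^\beta D_{J,m}^\beta\otimes D_{J,n}^\beta,
\end{equation}
and the left inequality implies (O3). In (O5) and (O6) the two subspaces are separated at some $j$. Choose the side $J$ of $b$ that does not contain $j$. Then \eqref{eq:average} reads $\ip{Wv}{D^\beta_{J,m+n}Wv}=\ip{v}{D^\beta_{J,m+n}v}$, so the right and left inequalities in \eqref{eq:young} give (O5) and (O6), respectively.
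\end{proof}

\begin{proposition}\label{prop:mean}
If the families $B^1,\dots,B^l$ satisfy \textup{(O1)--(O5)}, then so does $B_{\cH,n}=\G(B^i_{\cH,n})$. Axiom \textup{(O6)} and the normalization are inherited as well.
\end{proposition}
\begin{proof}
Apply $\G$ to the $l$ instances of each axiom. It preserves inequalities, tensor products and common scalar factors. By Lemma~\ref{lem:mean} it commutes with the compressions in (O1) and (O6), whose subspaces are invariant. In (O3)--(O5) the compression is on the smaller side, so the inequality in that lemma suffices. In (O2) the new constant is the weighted geometric mean of the old ones, and $\G(1,\dots,1)=1$ gives the normalization.
\end{proof}

The observables of \cite{BV} that appear in \eqref{eq:FG} are
\[
A^b_{\cH,n}=\sum_\lambda2^{nH(\lambda/n)}P^J_\lambda P^{[k]\setminus J}_\lambda\Big|_{\Sym^n\cH}=\sum_\lambda2^{nH(\lambda/n)}P^J_\lambda\Big|_{\Sym^n\cH}.
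\]

\begin{theorem}\label{thm:interpolation}
For all $\alpha\in(0,1)$, all bipartitions $b_1,\dots,b_l$ and every geometric mean $\G$, the limit \eqref{eq:FG} exists and $F^{\alpha,\G}$ is an upper functional of order $\alpha$.
\end{theorem}
\begin{proof}
By \eqref{eq:dims}, $B^b_{\cH,n}\le(A^b_{\cH,n})^\beta\le q(n)^\beta B^b_{\cH,n}$ for a polynomial $q$ that depends only on $\cH$. The same inequalities hold between the geometric means, and $q(n)^{1/n}\to1$. So $F^{\alpha,\G}$ is the functional associated with the family $\G(B^{b_i}_{\cH,n})$. By Propositions~\ref{prop:dimension} and~\ref{prop:mean}, this family satisfies all the hypotheses of Theorem~\ref{thm:upper}.
\end{proof}

The following example, which is not used elsewhere, shows that (O6) cannot simply be omitted. In the proof of (U4) in \cite[Theorem 4.5]{BV}, the compression in (O3) is dropped at a step where it is paired with a vector that is not symmetric. Axiom (O6) supplies the estimate needed at that step.

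\begin{example}\label{ex:counter}
Let $k=3$ and $\alpha=1/2$, so that $\beta=1$. On $\cH^{\otimes2}$ let $Q_j$ be the antisymmetrizer of the two copies of $\cH_j$, and put $Y_\cH=(I+Q_1)(I+Q_2)$. Then $I\le Y_\cH\le4I$. Define $B_{\cH,n}$ by applying $Y_\cH$ to $\lfloor n/2\rfloor$ disjoint pairs of copies and compressing to $\Sym^n\cH$. The result does not depend on the choice of pairs, and it can only decrease if fewer pairs are used. Hence $B$ is normalized and satisfies (O1)--(O3).

The antisymmetrizer for $\cH_j\otimes\cK_j$ is $Q_j\otimes(I-Q_j)+(I-Q_j)\otimes Q_j$. All these projections commute, so $Y_{\cH\otimes\cK}\le Y_\cH\otimes Y_\cK$, which gives (O4). For (O5) we may assume $m\le n$. Since $Y$ acts trivially on the third party, \eqref{eq:average} expresses the left hand side as an average over pairings. In each pairing at most $m$ pairs meet the $m$ copies of $\cH$. So the left hand side is at most $4^mI\otimes B_{\cK,n}$, and (O5) follows from $h_2(q)\ge2q$ on $[0,1/2]$.

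For a unit vector $\psi$, writing $Q_j$ in terms of the swap operator gives
\[
R(\psi)^2=\ip{\psi^{\otimes2}}{Y_\cH\psi^{\otimes2}}=\tfrac14\big(9-3\Tr\rho_1^2-3\Tr\rho_2^2+\Tr\rho_{12}^2\big).
\]
This equals $13/8$ for the GHZ state $\langle2\rangle/\sqrt2$ and $14/8$ for a Bell pair between the first two parties. Measuring the third qubit of the GHZ state in the basis $(e_1\pm e_2)/\sqrt2$ always produces such a pair. Thus (U4) fails, and $F$ is not monotone under LOCC.
\end{example}

\section{Bounds on the interpolating functional}\label{sec:bounds}

Let $b_i=\{J_i,[k]\setminus J_i\}$, let $\theta$ be the weights of $\G$, and write $F^{\alpha,\G}=2^{(1-\alpha)E^{\alpha,\G}}$ on nonzero vectors.

\begin{lemma}\label{lem:renyi}
Let $\psi$ be a unit vector, $t\ge-1$, $t\ne0$, and $p=1/(1+t)\in(0,\infty]$. Then
\[
\lim_{n\to\infty}\frac1{nt}\log\ip{\psi^{\otimes n}}{D_{J,n}^t\psi^{\otimes n}}=H_p(\rho_J).
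\]
\end{lemma}
\begin{proof}
Write $\rho_J^{\otimes n}=\bigoplus_\lambda\rho_\lambda\otimes I$. List the eigenvalues $x_i$ of all the $\rho_\lambda$ with multiplicity, and let $d_i$ be the corresponding $\dim[\lambda]$. Then
\[
\ip{\psi^{\otimes n}}{D_{J,n}^t\psi^{\otimes n}}=\sum_id_i^{1+t}x_i,\qquad(\Tr\rho_J^p)^n=\sum_i\big(d_i^{1+t}x_i\big)^p\quad(p<\infty).
\]
By \eqref{eq:dims}, each sum is within a polynomial factor of its largest term. So the first sum has exponential rate $\frac1p\log\Tr\rho_J^p=tH_p(\rho_J)$. If $t=-1$, its largest term is $\|\rho_J\|^n$, and the rate is $-H_\infty(\rho_J)$.
\end{proof}

\begin{proposition}\label{prop:bounds}
For a unit vector $\psi$ we have $E^{\alpha,\G}(\psi)\le\sum_i\theta_iH_\alpha(\rho_{J_i})$, with equality if some $\theta_i=1$. If $\alpha\ge1/2$, then also $E^{\alpha,\G}(\psi)\ge\sum_i\theta_iH_{\alpha/(2\alpha-1)}(\rho_{J_i})$.
\end{proposition}
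\begin{proof}
Apply \eqref{eq:meanbounds} to $X_i=B^{b_i}_{\cH,n}$ and $v=\psi^{\otimes n}$, and use Lemma~\ref{lem:renyi} with $t=\beta$ and $t=-\beta$. If $\theta_i=1$, then bounding the other arguments above and below by multiples of $I$ shows that the mean equals $X_i$.
\end{proof}

Call a nonzero vector \emph{flat} if each $\rho_{J_i}$ is a multiple of a projection.

\begin{corollary}\label{cor:flat}
Let $\alpha\ge1/2$. For flat $\psi$,
\[
F^{\alpha,\G}(\psi)=\|\psi\|^{2\alpha}\prod_i(\rk\rho_{J_i})^{(1-\alpha)\theta_i}.
\]
The functional $F^{\alpha,\G}$ is additive and multiplicative on the subsemiring $S_0$ generated by the flat vectors, and some spectral point $h\le F^{\alpha,\G}$ agrees with it on $S_0$.
\end{corollary}
\begin{proof}
The two bounds of Proposition~\ref{prop:bounds} coincide on flat unit vectors, which together with (U1) gives the formula. Flat vectors include the unit tensors and are closed under $\otimes$. By the formula, $F=F^{\alpha,\G}$ is multiplicative on them and $F(\langle r\rangle)=r$.

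Let $x=x_1+\dots+x_m$ be a sum of flat elements in the semiring. Every term in the multinomial expansion of $x^n$, coefficient included, is flat. As in \eqref{eq:binomial}, $F(x)^n\ge F(x^n)\ge(n+1)^{-m}(\sum_iF(x_i))^n$, and hence $F(x)=\sum_iF(x_i)$. So $F$ is additive on $S_0$, and multiplicative there by distributivity. Theorem~\ref{thm:max} with $g=F$ and $\cF=\emptyset$ provides $h$.
\end{proof}

\end{document}
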